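\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Eigenvalues and the number of triangles in pentagon-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We use eigenvalues to find an almost bipartite structure in $C_5$-free
  graphs with many triangles. We deduce that the largest number of triangles
  in a $C_5$-free graph on $n$ vertices is $(1+o(1))(n/3)^{3/2}$, which
  determines the constant left open by Bollob\'as and Gy\H{o}ri.
\end{abstract}

\section{Introduction}

A graph is \emph{$C_5$-free} if it has no cycle of length five as a subgraph.
Write $t(G)$ for the number of triangles in a graph $G$, and put
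\[ \mathrm{ex}(n,K_3,C_5) := \max \{ t(G) : G \text{ is $C_5$-free and has $n$ vertices} \}. \]
Bollob\'as and Gy\H{o}ri found the order of magnitude of this function. Their
lower bound comes from the point-line incidence graph of a projective plane,
with every line replaced by two adjacent copies of itself.

\begin{theorem}[\cite{bollobas-gyori}] \label{t1}
We have
\[ \Big(\frac{1}{3\sqrt3}+o(1)\Big) n^{3/2} \leqslant \mathrm{ex}(n,K_3,C_5)
   \leqslant \Big(\frac54+o(1)\Big) n^{3/2}. \]
\end{theorem}

The constant $5/4$ was lowered to $\sqrt3/2$ by Alon and Shikhelman
\cite{alon-shikhelman}, to $1/(2\sqrt2)$ by Ergemlidze, Gy\H{o}ri, Methuku and
Salia \cite{egms}, and to below $0.236$ by Ergemlidze and Methuku
\cite{ergemlidze-methuku}. To our knowledge, the best upper bound so far is the
following one of Lv, He and Lu.

\begin{theorem}[\cite{lv-he-lu}] \label{t2}
We have
\[ \mathrm{ex}(n,K_3,C_5) \leqslant \Big(\frac{1}{2\sqrt6}+o(1)\Big) n^{3/2}. \]
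\end{theorem}

The constant therefore lies between $0.1924\ldots$ and $0.2041\ldots$. We shall
show that the lower value is correct.

Our use of eigenvalues in Lemma \ref{spectral} is in the spirit of Vinh's proof \cite{vinh} of the point-line incidence
bound over finite fields. Two points lie on exactly one line, so the square of
the adjacency matrix is known. Hence all eigenvalues but one are small, and the
graph can be treated as a random one. For the graphs considered here we have
only upper bounds on the entries of the square. These still leave just a
bounded number of large eigenvalues, and that is enough to count pentagons.

We need some definitions. Let $G$ be $C_5$-free. Call a triangle of $G$
\emph{ordinary} if it lies in no $K_4$. At most one edge of an ordinary triangle
lies in a second triangle (Lemma \ref{local}). Call this edge its \emph{spine};
if there is no such edge, choose any of the three edges as the spine. If the
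ordinary triangle $abv$ has spine $ab$, direct its other edges as $a \to v$ and
$b \to v$. We call these two edges \emph{arcs}, and say that they are
\emph{mates}.

A \emph{page graph} $H$ consists of some of the vertices of a $C_5$-free graph
$G$ and some of the arcs between them. We write $|H|$ for its number of arcs,
and $d^+$, $d^-$ and $d = d^+ + d^-$ for out-degrees, in-degrees and degrees in
$H$. Walks and neighbours in $H$ ignore the directions. An arc of $H$ has weight
$1$ if its mate is in $H$, and weight $1/2$ otherwise. The total weight is
denoted by $\Phi(H)$. Throughout the paper,
\[ q = (n/3)^{1/2}. \]
The eigenvalue argument gives our first result.

\begin{theorem} \label{m1}
  Let $H$ be a page graph on $n$ vertices with $|H| \geqslant (2-o(1))q^3$.
  Suppose that all but $o(n)$ vertices $x$ satisfy
  \[ \tfrac32 d^+(x) + d^-(x) \geqslant (1-o(1))q. \]
  Then $H$ can be made bipartite by deleting $o(n^{3/2})$ arcs.
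\end{theorem}

For bipartite page graphs we have a bound with the sharp leading term.

\begin{theorem} \label{m2}
  Let $H$ be a bipartite page graph on $n$ vertices. Then
  \[ \Phi(H) \leqslant 2q^3 + O(n^{5/4}). \]
\end{theorem}

Together these two theorems give our main result.

\begin{theorem}[triangles in $C_5$-free graphs] \label{m3}
  We have
  \[ \mathrm{ex}(n,K_3,C_5) = \Big(\frac{1}{3\sqrt3}+o(1)\Big) n^{3/2}. \]
\end{theorem}

The proof also gives information about the edges that lie in triangles.

\begin{corollary} \label{cor1}
  Let $G$ be a $C_5$-free graph on $n$ vertices, and let $G'$ be the subgraph
  formed by the edges that lie in a triangle.
  \begin{enumerate}
    \item The graph $G'$ has at most $(2+o(1))(n/3)^{3/2}$ edges, and the
    constant is best possible.
    \item If $t(G) = (1+o(1))(n/3)^{3/2}$, then $G'$ can be made bipartite by
    deleting $o(n^{3/2})$ edges.
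  \end{enumerate}
\end{corollary}

Several ingredients come from earlier work. The description of the triangles in
Lemma \ref{local} is known (see \cite{ergemlidze-methuku}). Conlon, Fox, Sudakov
and Zhao \cite{cfsz} showed that pentagons can be counted in sparse graphs with
few four-cycles. Lemma \ref{spectral} is a spectral version of this principle,
and we also quote one of their results as Lemma \ref{removal}. Our partition is
the spectral form of the weak regularity lemma
\cite{frieze-kannan,szegedy}. Allen, Keevash, Sudakov and Verstra\"ete
\cite{aksv} used sparse regularity to prove that extremal graphs for related
edge problems are almost bipartite. The last step in the proof of Theorem
\ref{m1} is an argument of Andr\'asfai--Erd\H{o}s--S\'os type \cite{aes}.

\section{Eigenvalues: Proof of Theorem \ref{m1}}

We begin with the local structure of a $C_5$-free graph $G$.

\begin{lemma} \label{local}
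  The copies of $K_4$ in $G$ are edge-disjoint, and at most one edge of an
  ordinary triangle lies in a second triangle. Every arc lies in exactly one
  triangle of $G$, and no spine is an arc. A page graph has no closed walk of
  length five.
\end{lemma}

\begin{proof}
  A vertex outside a $K_4$ with two neighbours in it would lie on a $C_5$. This
  gives the first statement.

  Suppose that the triangle $abv$ shares the edge $ab$ with a triangle $abv'$
  and the edge $av$ with a triangle $avw$, where $v' \ne v$ and $w \ne b$. If
  $w \ne v'$, then $v'bvwa$ is a $C_5$. So $w = v'$, and $abv$ lies in a $K_4$.
  This gives the second statement.

  By the choice of spines, an arc lies in only one triangle, and the spine of
  that triangle is a different edge. So no spine is an arc. It follows that a
  page graph has no triangle. It has no $C_5$ either, and hence no closed walk
  of length five.
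\end{proof}

Let $H$ be a page graph that comes from $G$. Call a walk $xuy$ in $H$
\emph{proper} if $x \ne y$ and $xy$ is not an edge of $G$.

\begin{lemma} \label{walks}
  Let $x$ and $y$ be vertices of $H$.
  \begin{enumerate}[(i)]
    \item At most $2d(x)$ walks of length two from $x$ are improper.
    \item There are at most two proper walks from $x$ to $y$. If there are two,
    then in each of them both arcs point away from the middle vertex.
    \item If $a \to v$ and $b \to v$ are mates in $H$, then at most two proper
    walks start in $\{a,b\}$ and end at $y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) If $xuy$ is improper, then $y$ is either $x$ or the third vertex of the
  unique triangle on the arc $xu$.

  (ii) Let $xuy$ and $xu'y$ be proper, with $u \ne u'$. Let $xuw$ be the
  triangle on the arc $xu$. Then $w \ne y$, since $xy$ is not an edge of $G$. If
  $w \ne u'$, then $xwuyu'$ is a $C_5$. Hence $u' = w$ is determined by $u$, and
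  there is no third walk. The triangles $uu'x$ and $uu'y$ each contain two arcs
  other than $uu'$. So $uu'$ is the spine of both, and all four arcs point away
  from $\{u,u'\}$.

  (iii) By (ii), we may assume that there are proper walks from both $a$ and $b$
  to $y$. Let $auy$ and $bu'y$ be any two such walks. The spine $ab$ is not an
  arc, so $u \ne b$ and $u' \ne a$. If $u \ne u'$, then $auyu'b$ is a $C_5$. Thus
  all these walks have the same middle vertex, and there are only two.
\end{proof}

From now on $H$ has $n$ vertices. For a set $X$ of vertices, put
$D(X) = \sum_{x \in X} d(x)$.

\begin{lemma} \label{pairs}
  Let $\alpha(u)$ be the number of arcs from $X$ to $u$, and let $\beta(u)$ be
  the number of arcs from $u$ to $X$. Then
  \begin{equation} \label{pb}
    \sum_u \Big( \alpha(u) + \frac{\beta(u)}{\sqrt2} \Big)^2
    \leqslant |X|^2 + 2D(X).
  \end{equation}
  Moreover $|H| = O(n^{3/2})$, and by deleting $O(n^{5/4})$ arcs we can make the
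  maximum degree at most $(1+n^{-1/4})\sqrt{2n}$.
\end{lemma}

\begin{proof}
  Count the walks $xuy$ with $x,y \in X$, where a walk counts $1/2$ if both its
  arcs point away from $u$ and counts $1$ otherwise. By Lemma \ref{walks} the
  total is at most $|X|^2 + 2D(X)$. The walks through $u$ contribute
  $(\alpha(u)+\beta(u))^2 - \beta(u)^2/2$, which is at least the term in
  (\ref{pb}).

  By (\ref{pb}) and the Cauchy--Schwarz inequality,
  $D(X)^2 \leqslant 2n(|X|^2+2D(X))$. Hence
  $D(X) \leqslant \sqrt{2n}\,|X| + 4n$. Taking all vertices as $X$ gives
  $|H| = O(n^{3/2})$. Taking the vertices of degree more than
  $(1+n^{-1/4})\sqrt{2n}$ as $X$ gives $D(X) = O(n^{5/4})$.
\end{proof}

Let $A$ be the adjacency matrix of the undirected graph underlying $H$, and let
$e(X,Y) = \sum_{x \in X, y \in Y} A(x,y)$. Given a partition of the vertices,
define the \emph{averaged matrix} $B$ by
\[ B(x,y) = \frac{e(X,Y)}{|X||Y|}, \]
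where $X$ and $Y$ are the parts that contain $x$ and $y$. The next lemma takes
the place of the expander mixing lemma.

\begin{lemma} \label{spectral}
  For every $\varepsilon > 0$ there is a $k$ with the following property. If
  $H$ has maximum degree at most $2\sqrt n$, then its vertices have a partition
  into at most $k$ parts for which
  \begin{equation} \label{tr5}
    \tr B^5 \leqslant 100\,\varepsilon n^{5/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  By Lemma \ref{walks}, every vertex $x$ satisfies
  \[ \sum_y A^2(x,y)^2 \leqslant 4n + (2d(x))^2 \leqslant 20n. \]
  Hence $\tr A^4 \leqslant 20n^2$. So at most $K = 5120\,\varepsilon^{-4}$
  eigenvalues of $A$ exceed $\varepsilon\sqrt n/4$ in absolute value. Choose
  orthonormal eigenvectors for these eigenvalues. If $\psi$ is one of them, with
  eigenvalue $\lambda$, then
  \[ |\psi(x)| = \lambda^{-2} |(A^2\psi)(x)| \leqslant \lambda^{-2}\sqrt{20n}
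     \leqslant \frac{72}{\varepsilon^2 \sqrt n}. \]
  We can therefore split the vertices into at most $k = k(\varepsilon)$ parts so
  that each of these eigenvectors varies by at most $\varepsilon/(8K\sqrt n)$ on
  each part.

  Let $P$ be the orthogonal projection onto the functions that are constant on
  each part. Then $B = PAP$, and $\|(I-P)\psi\| \leqslant \varepsilon/(8K)$ for
  each chosen $\psi$. All eigenvalues of $A$ are at most $2\sqrt n$ in absolute
  value. So in operator norm,
  \[ \|(I-P)A\| \leqslant K \cdot 2\sqrt n \cdot \frac{\varepsilon}{8K}
     + \frac{\varepsilon\sqrt n}{4} = \frac{\varepsilon \sqrt n}{2}. \]
  Since $A - B = (I-P)A + PA(I-P)$, we get
  $\|A-B\| \leqslant \varepsilon\sqrt n$.

  By Lemma \ref{local} we have $\tr A^5 = 0$, so
  \[ \tr B^5 = \sum_{j=0}^4 \tr \big( B^j (B-A) A^{4-j} \big). \]
  Also $\tr B^4 \leqslant \tr A^4$, because $B$ is a compression of $A$. By
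  H\"older's inequality for Schatten norms, each of the five terms is at most
  $\|A-B\| \tr A^4 \leqslant 20\,\varepsilon n^{5/2}$.
\end{proof}

We shall also use the Blakley--Roy inequality \cite{blakley-roy}: a graph on $m$
vertices, with loops allowed, that has $M$ ordered pairs of adjacent vertices
has at least $M^3/m^2$ walks of length three.

\medskip

\begin{proof}(of Theorem \ref{m1})
  By Lemma \ref{pairs} we may assume that the maximum degree is at most
  $2\sqrt n$. Indeed, deleting $O(n^{5/4})$ arcs lowers the degree of only $o(n)$
  vertices by more than $n^{3/8}$, so the hypotheses still hold. Put
  \[ f(x) = d^+(x) + d^-(x)/\sqrt2. \]
  As $1/\sqrt2 > 2/3$, all but $o(n)$ vertices have
  $f(x) \geqslant (2/3-o(1))q$.

  Fix $0 < \delta \leqslant 10^{-5}$. Let $\varepsilon$ be small in terms of
  $\delta$, take the partition from Lemma \ref{spectral}, and let $n$ be large.
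  Call a vertex \emph{typical} if its part has at least $\delta n/k$ vertices.
  At most $\delta n$ vertices are not typical. A bar will denote the average
  over a part; for example, $\sum_y B(x,y) = \bar d(x)$. Since
  $(2q/3)^2 = 4n/27$, every typical vertex satisfies
  \begin{equation} \label{a1}
    \bar f(x)^2 \geqslant 0.148\,n.
  \end{equation}

  Define a graph $\Gamma$, possibly with loops, by the neighbourhoods
  \[ \Gamma(x) = \{ y : B(x,y) \geqslant \delta/\sqrt n \}. \]
  Let $x$ be typical, and apply (\ref{pb}) to its part $X$. The right side of
  (\ref{pb}) is $(1+o(1))|X|^2$. The numbers $\alpha(u)+\beta(u)/\sqrt2$ add up
  to $|X|\bar f(x)$, and those with $u \notin \Gamma(x)$ add up to at most
  $\delta\sqrt n\,|X|$. By the Cauchy--Schwarz inequality,
  $\bar f(x) \leqslant (1+o(1))|\Gamma(x)|^{1/2} + \delta\sqrt n$. Also $B(x,y)$
  is the average of $(\alpha(u)+\beta(u))/|X|$ over the part of $y$. Using
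  $\bar f \leqslant 2\sqrt n$ and (\ref{pb}) again, we obtain
  \begin{equation} \label{a2}
    |\Gamma(x)| \geqslant \bar f(x)^2 - 5\delta n, \qquad
    \sum_y B(x,y)^2 \leqslant 3.
  \end{equation}

  Next we find many edges of $\Gamma$ whose ends have large degree sum.
  H\"older's inequality gives
  $(\bar d \bar f^2)^{1/3} \geqslant \bar d^+ + 2^{-1/3}\bar d^-$ at each vertex.
  Summing, and using H\"older's inequality once more, we have
  \[ \sum_x \bar d(x) \bar f(x)^2 \geqslant (1+2^{-1/3})^3 \frac{|H|^3}{n^2}. \]
  Give the ordered pair $(x,y)$ the mass $B(x,y)$. The total mass is
  $2|H| \geqslant 0.76\,n^{3/2}$. With respect to this mass, the average of
  $\bar f(x)^2 + \bar f(y)^2$ is
  \[ \frac{1}{|H|} \sum_x \bar d(x) \bar f(x)^2
     \geqslant \Big( \frac{4(1+2^{-1/3})^3}{27} - o(1) \Big) n
     \geqslant 0.8549\,n. \]
  The quantity being averaged is at most $8n$. So the pairs with
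  \begin{equation} \label{a3}
    \bar f(x)^2 + \bar f(y)^2 \geqslant 0.854\,n
  \end{equation}
  have mass at least $8 \cdot 10^{-5} n^{3/2}$. The pairs that are not edges of
  $\Gamma$ have mass at most $\delta n^{3/2}$. The pairs with an end that is not
  typical have mass at most $4\delta n^{3/2}$. Let $\mathcal E$ be the set of
  ordered edges of $\Gamma$ that have typical ends and satisfy (\ref{a3}). Its
  mass is at least $3 \cdot 10^{-5} n^{3/2}$. By (\ref{a2}) and the
  Cauchy--Schwarz inequality,
  \begin{equation} \label{a4}
    |\mathcal E| \geqslant 10^{-10} n^2.
  \end{equation}

  We now use (\ref{tr5}) twice. First, $\Gamma$ has at most
  $100\,\varepsilon\delta^{-5}n^5$ closed walks of length five. Let $M_x$ be the
  number of ordered edges of $\Gamma$ inside $\Gamma(x)$. A walk of length three
  inside $\Gamma(x)$ extends to a closed walk of length five through $x$. So the
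  Blakley--Roy inequality gives
  $\sum_x M_x^3 \leqslant 100\,\varepsilon\delta^{-5}n^7$, and hence
  \begin{equation} \label{a5}
    \sum_{(x,y) \in \mathcal E} |\Gamma(x) \cap \Gamma(y)| \leqslant \sum_x M_x
    \leqslant (100\,\varepsilon\delta^{-5})^{1/3} n^3.
  \end{equation}
  Second, let
  \[ S(x) = \{ u : |\Gamma(u) \cap \Gamma(x)| \geqslant \delta n \}. \]
  This set is a union of parts, so $A$ and $B$ have the same sum over
  $S(x) \times S(x)$. Each $u \in S(x)$ has
  $B^2(x,u) \geqslant \delta n \cdot \delta^2/n = \delta^3$. Since
  $\tr B^5 = \sum_{x,u,u'} B^2(x,u)B(u,u')B^2(u',x)$, it follows that
  \begin{equation} \label{a6}
    \sum_x e(S(x),S(x)) \leqslant 100\,\varepsilon\delta^{-6} n^{5/2}.
  \end{equation}

  As $\varepsilon$ is small, averaging over $\mathcal E$ with (\ref{a4}),
  (\ref{a5}) and (\ref{a6}) gives a pair $(x,y) \in \mathcal E$ such that
  \[ |\Gamma(x) \cap \Gamma(y)| \leqslant \delta n, \qquad
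     e(S(x),S(x)) + e(S(y),S(y)) \leqslant \delta n^{3/2}. \]
  Let $u$ be any typical vertex. By (\ref{a1}), (\ref{a2}) and (\ref{a3}),
  \[ |\Gamma(u)| + |\Gamma(x) \cup \Gamma(y)| \geqslant (1.002 - 16\delta) n
     \geqslant (1+2\delta) n. \]
  So $\Gamma(u)$ has at least $2\delta n$ vertices in
  $\Gamma(x) \cup \Gamma(y)$, and thus $u \in S(x) \cup S(y)$.

  Delete the arcs inside $S(x)$, the arcs inside $S(y)$, and the arcs at
  vertices that are not typical. These are at most $3\delta n^{3/2}$ arcs, and
  what remains is bipartite. Since $\delta$ can be arbitrarily small, the theorem
  follows.
\end{proof}

\section{Bipartite page graphs: Proof of Theorem \ref{m2}}

The difficulty is that spines may lie on both sides of the bipartition, and
that one vertex may be the tail of some arcs and the head of others. We handle
this by giving each vertex a multiplier that depends on the number of walks of
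length two starting there. We first prove the numerical inequality that is
needed.

For $s,t \in [0,2]$, $z > 0$ and $0 < \kappa \leqslant 1$, put
\[ F(s) = s^3(2-s), \qquad
   \eta = \Big( \frac{27\kappa}{4(1+\kappa)^3} \Big)^{1/2}, \]
\[ g(s,t,z) = \frac{2}{\sqrt z} + \Big( s^3 + \frac{t^3}{2} \Big) z
   - F(s) - \frac{\kappa}{2} F(t). \]

\begin{lemma} \label{numerical}
  The following hold for all values of the variables in these ranges.
  \begin{enumerate}[(i)]
    \item If $s_1+s_2 \geqslant 2$, then
    $g(s_1,t,z_1) + g(s_2,t,z_2) \geqslant 4\eta$.
    \item If $t_1+t_2 \geqslant 2$, then
    $g(s,t_1,z_1) + g(s,t_2,z_2) \geqslant 4\eta$.
    \item If $z \leqslant 4$, then $g(s,t,z) \geqslant \eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N = N(s,t) = (s^3+t^3/2)^{1/3}$, which is a convex function of $(s,t)$.
  The inequality of arithmetic and geometric means gives
  \begin{equation} \label{b1}
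    g(s,t,z) \geqslant 3N - F(s) - \frac{\kappa}{2}F(t),
  \end{equation}
  and H\"older's inequality gives
  \begin{equation} \label{b2}
    3N \geqslant 12^{1/3}(s+t/2) \geqslant 2.28\,s + 1.14\,t.
  \end{equation}
  From $F(1+h) = 1+2h-2h^3-h^4$ we see that
  \begin{equation} \label{b3}
    \frac{F(s_1)+F(s_2)}{2} \leqslant 2s-1
    \quad \text{whenever } s = \frac{s_1+s_2}{2} \geqslant 1.
  \end{equation}
  In particular $F(s) \leqslant 2s-1$ for $s \geqslant 1$. Finally, with
  $\xi = \kappa - 1/2$ we have
  \[ 1-\eta^2 = \frac{\xi^2(\kappa+4)}{(1+\kappa)^3} \geqslant \frac58\,\xi^2. \]
  So $\eta \leqslant 1$ and $2\eta \leqslant 1+\eta^2 \leqslant 2-\frac58\xi^2$.
  Maximising over $\xi$, we find that for every real $Y$,
  \begin{equation} \label{b4}
    2\eta + \kappa Y \leqslant 2 + \frac{Y}{2} + \frac{2Y^2}{5}.
  \end{equation}

  (i) Put $s = (s_1+s_2)/2 \geqslant 1$ and $Y = F(t)/2$. By convexity and
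  (\ref{b1}), (\ref{b3}), (\ref{b4}), it suffices to show that
  \begin{equation} \label{b5}
    3N(s,t) - 2s + 1 \geqslant 2 + \frac{Y}{2} + \frac{2Y^2}{5}.
  \end{equation}
  Suppose that $t \geqslant 1$. By (\ref{b2}) the left side is at least
  $1.28 + 1.14\,t$. Since $0 \leqslant Y \leqslant 27/32$ and
  $Y \leqslant t-1/2$, the right side is at most
  $2 + 0.84\,Y \leqslant 1.58 + 0.84\,t$. So (\ref{b5}) holds.

  Suppose that $t \leqslant 1$. Then $N^3 \leqslant \frac32 s^3$, so the
  derivative $3s^2/N^2 - 2$ of the left side is positive, and we may take $s=1$.
  With $T = t^3/2$, the left side is then
  $3(1+T)^{1/3} - 1 \geqslant 2 + T - T^2/3$. As $Y = T(2-t)$, we have
  \[ \frac{T^2}{3} + \frac{2Y^2}{5}
     = \frac{Tt}{2} \Big( \frac{t^2}{3} + \frac{2t^2(2-t)^2}{5} \Big)
     \leqslant \frac{Tt}{2} = T - \frac{Y}{2}. \]
  This gives (\ref{b5}).

  (ii) Put $t = (t_1+t_2)/2 \geqslant 1$. By convexity, (\ref{b1}), (\ref{b3})
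  and $\kappa \leqslant 1$, the mean of the two values of $g$ is at least
  $3N(s,t) - F(s) - (t-1) - \kappa/2$. By (\ref{b4}) we have
  $2\eta + \kappa/2 \leqslant 2.35$. So it suffices to show that
  \begin{equation} \label{b6}
    3N(s,t) - F(s) - t + 1 \geqslant 2.35.
  \end{equation}
  If $s \geqslant 1$, then by (\ref{b2}) and (\ref{b3}) the left side is at
  least $2 + 0.28\,s + 0.14\,t \geqslant 2.42$.

  Suppose that $s \leqslant 1$. Then $N^3 \leqslant \frac32 t^3$, so the
  derivative $3t^2/(2N^2) - 1$ of the left side is positive, and we may take
  $t=1$. With $\sigma = s^3$, the left side is then
  \[ 3(\sigma+1/2)^{1/3} - (2\sigma - \sigma^{4/3}). \]
  The first term is concave in $\sigma$. Checking the endpoints, we see that it
  is at least $2.38 + 1.37\sigma$ on $[0,1/4]$ and at least
  $2.488 + 0.945\sigma$ on $[1/4,1]$. For $c > 0$ we have
  $c\sigma - \sigma^{4/3} \leqslant 27c^4/256$. Taking $c = 0.63$ and
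  $c = 1.055$, we obtain the lower bounds $2.38 - 0.017$ and $2.488 - 0.131$ on
  the two intervals. Both exceed $2.35$, so (\ref{b6}) holds.

  (iii) We show that $g \geqslant 1$. Put $C = F(s) + F(t)/2$. Clearly
  $C \leqslant 2N^3$. Since $F(s) \leqslant 32s/27$, inequality (\ref{b2}) also
  gives $C \leqslant 2N$. If $N \leqslant 1/2$, then $2/\sqrt z + N^3z$ decreases
  on $(0,4]$, so $g \geqslant 1 + 4N^3 - C \geqslant 1$. If
  $1/2 \leqslant N \leqslant 1$, then $g \geqslant 3N - 2N^3 \geqslant 1$ by
  (\ref{b1}). If $N \geqslant 1$, then $g \geqslant 3N - 2N \geqslant 1$ by
  (\ref{b1}).
\end{proof}

\begin{proof}(of Theorem \ref{m2})
  Deleting an arc lowers $\Phi$ by at most $3/2$. So by Lemma \ref{pairs} we may
  assume that the maximum degree satisfies
  $1 \leqslant \Delta \leqslant (1+n^{-1/4})\sqrt{2n}$. Add $2\Delta$ isolated
  vertices to each side of the bipartition, and then add more if necessary until
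  there are at least $\Delta^2/2$ vertices. The new number of vertices is
  $m = n + O(n^{3/4})$. Call the sides $L$ and $R$, with sizes $l \geqslant r$,
  and put $\kappa = r/l$. Then
  \[ \eta = \frac{l\sqrt r}{2(m/3)^{3/2}}. \]

  Let $w(x)$ be the number of walks of length two from $x$, that is, the sum of
  the degrees of its neighbours. Put
  \[ s(x) = 2 - \frac{w(x)}{l} \quad (x \in L), \qquad
     t(y) = 2 - \frac{w(y)}{r} \quad (y \in R). \]
  A walk of length two ends on the side where it starts, and never at one of the
  added vertices. So Lemma \ref{walks} (i) and (ii) show that $s$ and $t$ take
  values in $[0,2]$. If $a \to v$ and $b \to v$ are mates in $H$, then $a$ and
  $b$ lie on the same side, and Lemma \ref{walks} (i) and (iii) give
  \begin{equation} \label{c1}
    s(a)+s(b) \geqslant 2 \ \text{ if } a,b \in L, \qquad
    t(a)+t(b) \geqslant 2 \ \text{ if } a,b \in R.
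  \end{equation}

  In the sums below, $xy$ runs over the arcs of $H$, written with $x \in L$ and
  $y \in R$ whatever their direction. Put
  \[ z(xy) = \frac{d(x)d(y)}{l} \leqslant \frac{2\Delta^2}{m} \leqslant 4. \]
  The average of $z$ over the arcs at $x \in L$ is $2-s(x)$, and its average
  over the arcs at $y \in R$ is $\kappa(2-t(y))$. Therefore
  \[ \sum_{xy} \Big( s(x)^3 + \frac{t(y)^3}{2} \Big) z(xy)
     = \sum_{xy} \Big( F(s(x)) + \frac{\kappa}{2} F(t(y)) \Big). \]
  We also have $\sum_{xy} 1/d(x) \leqslant l$ and
  $\sum_{xy} 1/d(y) \leqslant r$. By the Cauchy--Schwarz inequality,
  \begin{equation} \label{c2}
    \sum_{xy} g\big(s(x),t(y),z(xy)\big)
    = \sum_{xy} \frac{2\sqrt l}{\sqrt{d(x)d(y)}} \leqslant 2l\sqrt r.
  \end{equation}

  By (\ref{c1}) and Lemma \ref{numerical}, each pair of mates contributes at
  least $4\eta$ to the left side of (\ref{c2}), and each remaining arc
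  contributes at least $\eta$. So the left side is at least $2\eta\,\Phi(H)$.
  Hence
  \[ \Phi(H) \leqslant \frac{l\sqrt r}{\eta} = 2(m/3)^{3/2} = 2q^3 + O(n^{5/4}), \]
  as required.
\end{proof}

\section{Triangles: Proofs of Theorem \ref{m3} and Corollary \ref{cor1}}

To pass from $C_5$-free graphs to page graphs we use the following result of
Conlon, Fox, Sudakov and Zhao.

\begin{lemma}[\cite{cfsz}] \label{removal}
  Every $C_5$-free graph on $n$ vertices can be made triangle-free by deleting
  $o(n^{3/2})$ edges.
\end{lemma}

Let $G$ be a $C_5$-free graph on $n$ vertices. By Lemma \ref{removal}, any
family of edge-disjoint triangles in $G$ has size $o(n^{3/2})$. By Lemma
\ref{local}, we get such a family by choosing one triangle in each $K_4$, and
another by choosing one ordinary triangle on each spine. So $G$ has
$o(n^{3/2})$ copies of $K_4$ and $o(n^{3/2})$ spines. If $H_G$ is the page graph
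with all the vertices and arcs of $G$, then
\begin{equation} \label{d1}
  \Phi(H_G) = |H_G| = 2t(G) + o(n^{3/2}).
\end{equation}

\begin{proof}(of Theorem \ref{m3})
  The lower bound is in Theorem \ref{t1}. Let $\varphi(n)$ be the largest value
  of $\Phi$ on page graphs with $n$ vertices, and put
  \[ c = \limsup_{n \to \infty} \frac{\varphi(n)}{2q^3}. \]
  Then $c$ is finite by Lemma \ref{pairs}, and $c \geqslant 1$ by Theorem
  \ref{t1} and (\ref{d1}). In view of (\ref{d1}), it remains to prove that
  $c = 1$.

  Take any sequence of page graphs $H$ with $n \to \infty$ and
  $\Phi(H) = (2c+o(1))q^3$. We check that Theorem \ref{m1} applies. Certainly
  $|H| \geqslant \Phi(H) \geqslant (2-o(1))q^3$.

  Deleting a vertex $x$ lowers $\Phi$ by at most $\frac32 d^+(x) + d^-(x)$.
  Indeed, an arc leaving $x$ has weight at most $1$, and its deletion lowers the
  weight of its mate by $1/2$, while arcs entering $x$ are deleted together with
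  their mates. Suppose that for some $\theta, \gamma_0 > 0$, infinitely many of
  our graphs have at least $\gamma_0 n$ vertices with
  \[ \tfrac32 d^+(x) + d^-(x) \leqslant (1-\theta)q. \]
  Fix $0 < \gamma < \gamma_0$ and delete $\lfloor \gamma n \rfloor$ of these
  vertices. What remains is a page graph, and $\Phi$ has dropped by at most
  $3\gamma(1-\theta)q^3$. By the definition of $c$,
  \[ 2c - 3\gamma(1-\theta) \leqslant 2c(1-\gamma)^{3/2}
     = 2c - 3c\gamma + O(\gamma^2). \]
  This is false for small $\gamma$, since $c \geqslant 1$. So the degree
  hypothesis of Theorem \ref{m1} holds.

  By Theorem \ref{m1}, we can make $H$ bipartite by deleting $o(n^{3/2})$ arcs,
  and this lowers $\Phi$ by $o(n^{3/2})$. Theorem \ref{m2} now gives
  $\Phi(H) \leqslant (2+o(1))q^3$. Thus $c = 1$.
\end{proof}

\begin{proof}(of Corollary \ref{cor1})
  Every edge of $G'$ is an arc, a spine or an edge of a $K_4$. So $G'$ and $H_G$
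  differ in $o(n^{3/2})$ edges, and the first statement follows from (\ref{d1})
  and Theorem \ref{m3}. If $t(G) = (1+o(1))q^3$, then
  $\Phi(H_G) = (2+o(1))q^3$. We showed in the last proof that every such page
  graph can be made bipartite by deleting $o(n^{3/2})$ arcs. This gives the
  second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aksv} P. Allen, P. Keevash, B. Sudakov and J. Verstra\"ete, Tur\'an
numbers of bipartite graphs plus an odd cycle, \emph{J. Combin. Theory Ser. B}
\textbf{106} (2014), 134--162.

\bibitem{alon-shikhelman} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free
graphs, \emph{J. Combin. Theory Ser. B} \textbf{121} (2016), 146--172.

\bibitem{aes} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os, On the connection
between chromatic number, maximal clique and minimal degree of a graph,
\emph{Discrete Math.} \textbf{8} (1974), 205--218.

\bibitem{blakley-roy} G. R. Blakley and P. Roy, A H\"older type inequality for
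symmetric matrices with nonnegative entries, \emph{Proc. Amer. Math. Soc.}
\textbf{16} (1965), 1244--1245.

\bibitem{bollobas-gyori} B. Bollob\'as and E. Gy\H{o}ri, Pentagons vs.\
triangles, \emph{Discrete Math.} \textbf{308} (2008), 4332--4336.

\bibitem{cfsz} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, The regularity method
for graphs with few 4-cycles, \emph{J. London Math. Soc.} \textbf{104} (2021),
2376--2401.

\bibitem{egms} B. Ergemlidze, E. Gy\H{o}ri, A. Methuku and N. Salia, A note on
the maximum number of triangles in a $C_5$-free graph, \emph{J. Graph Theory}
\textbf{90} (2019), 227--230.

\bibitem{ergemlidze-methuku} B. Ergemlidze and A. Methuku, Triangles in
$C_5$-free graphs and hypergraphs of girth six, \emph{J. Graph Theory}
\textbf{99} (2022), 26--39.

\bibitem{frieze-kannan} A. Frieze and R. Kannan, Quick approximation to matrices
and applications, \emph{Combinatorica} \textbf{19} (1999), 175--220.

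\bibitem{lv-he-lu} Z. Lv, Z. He and M. Lu, Many triangles in $C_5$-free graphs,
\emph{Adv. in Appl. Math.} \textbf{159} (2024).

\bibitem{szegedy} B. Szegedy, Limits of kernel operators and the spectral
regularity lemma, \emph{European J. Combin.} \textbf{32} (2011), 1156--1167.

\bibitem{vinh} L. A. Vinh, The Szemer\'edi--Trotter type theorem and the
sum-product estimate in finite fields, \emph{European J. Combin.} \textbf{32}
(2011), 1177--1181.

\end{thebibliography}

\end{document}
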